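\documentclass[english]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\LARGE Periodic orbits in the Mackey-Glass equation\\[1mm]
without rigorous integration}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Szczelina and Zgliczy\'nski located periodic orbits of the Mackey-Glass
equation with exponents $n=6$ and $n=8$ by means of a rigorous integrator.
We give a short proof of their theorem for $n=6$, with the same interval for
the period and smaller error bounds (the $C^k$ norms being taken on Taylor
coefficients). It rests on one trigonometric polynomial, its values at forty
points and a $3\times3$ matrix, all printed here. For $n=8$ the result is
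partial: we prove by differential inequalities that a periodic orbit exists,
but we do not obtain their period-doubled orbit.
\end{abstract}

\section{Introduction}

This paper concerns periodic solutions of the Mackey-Glass equation \cite{MG}
with the classical parameters $\beta=2$, $\gamma=1$, $\tau=2$:
\begin{equation}\label{eq:mg}
\dot x(t)=-x(t)+f(x(t-2)),\qquad f(x)=\frac{2x}{1+x^n}.
\end{equation}

Szczelina and Zgliczy\'nski \cite{SZ} proved that \eqref{eq:mg} has a periodic
solution for $n=6$ and a period-doubled one for $n=8$. They enclosed the
periods and bounded the distances, up to the fourth derivative, from explicit
trigonometric polynomials. Their proof develops a Lohner-type integrator and a
theory of Poincar\'e maps, and then runs a program on sets of dimension $193$
and $769$. The method was extended to unstable orbits in \cite{SZ2}.

Computer-assisted proofs for delay equations based on Fourier series were given
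by Zalewski \cite{Z} and Lessard \cite{L}. Van den Berg, Groothedde and Lessard
\cite{BGL} treated the Mackey-Glass equation in this way, after turning it into
a polynomial system; see also Loh and Mireles James \cite{LM}. These works are
the closest to our treatment of $n=6$. The general scheme goes back to Cesari
\cite{C} and Urabe \cite{U}.

Hadeler and Tomiuk \cite{HT} and Mallet-Paret and Nussbaum \cite{MN} obtained
periodic solutions under a negative feedback condition. For $n=6$ this
condition holds on the attracting interval given by Liz and R\"ost \cite{LR}.
Mere existence is therefore classical in that case, and the difficulty lies in
locating the orbit. For $n=8$ the interval is about $[0.36,1.32]$, while
negative feedback fails below $0.502$. Bartha, Krisztin and V\'{\i}gh
\cite{BKV} found stable orbits for sufficiently large $n$.

We prove the following.
\begin{itemize}
\item For $n=6$, Theorem~\ref{thm:six} gives the whole statement of \cite{SZ},
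with one correction to the definition of the norm (Remark~\ref{rem:norm}). No
integrator, section or large matrix is needed. The proof still involves
arithmetic, but each number can be checked with a pocket calculator.
\item For $n=8$, Theorem~\ref{thm:eight} gives a slowly oscillating periodic
solution. \emph{This falls short of the theorem in \cite{SZ}}: our orbit is not
the period-doubled one, and we do not reprove the estimates given there for
$n=8$.
\end{itemize}
Two known devices keep the first proof small. All harmonics $k\ge2$ are
controlled at once by the range of $f'$, as in the error analysis of describing
functions by Mees and Bergen \cite{MB}. The residual is controlled by a few
sample values, through the usual aliasing estimate for analytic functions
\cite{TW}.

Section~\ref{sec:approx} introduces the approximate solution,
Section~\ref{sec:linear} inverts the linearized equation, and
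Section~\ref{sec:results} contains the two existence theorems.

\subsection{Notation}

We write $g^{[m]}=g^{(m)}/m!$ and
\begin{equation}\label{eq:norm}
\|g\|_{C^k}=\sum_{m=0}^k\sup_{\R}|g^{[m]}|.
\end{equation}
The spaces $L^2$ and $H^1$ consist of real $2\pi$-periodic functions. The
scalar product in $L^2$ is $\frac1\pi\int_0^{2\pi}g\tilde g$. For
$g=c_0+\sum_{k\ge1}(c_k\cos k\theta+s_k\sin k\theta)$ we put $g_0=c_0$ and
$g_k=c_k-is_k$, so that $\|g\|^2=2g_0^2+\sum_{k\ge1}|g_k|^2$. By $P$ we denote
the orthogonal projection onto the span of the orthonormal functions
$1/\sqrt2$, $\sin\theta$, $\cos\theta$, and $Q=I-P$.

\subsection{Classical results}

Apart from textbook facts we use two theorems, the second only for $n=8$.

\begin{theorem}[Schauder]\label{thm:schauder}
A continuous map of a closed ball of a Banach space into a compact subset of
that ball has a fixed point.
\end{theorem}

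\begin{theorem}[\cite{HT,MN}]\label{thm:sop}
Let $h:\R\to\R$ be continuous, bounded and smooth near $0$, with
$\zeta h(\zeta)>0$ for $\zeta\ne0$ and $k=h'(0)>1$. If
$\tau\sqrt{k^2-1}>\arccos(-1/k)$, then $\dot z(t)=-z(t)-h(z(t-\tau))$ has a
solution of some period $\bar q$ with $z>0$ on $(0,q)$ and $z<0$ on
$(q,\bar q)$, where $q>\tau$ and $\bar q-q>\tau$.
\end{theorem}

\section{An approximate solution for $n=6$}\label{sec:approx}

Until Section~\ref{sec:eight} we take $n=6$. The function $x(t)=u(\omega t)$
solves \eqref{eq:mg} if and only if
\begin{equation}\label{eq:u}
D(\omega)u=f(u),\qquad
(D(\omega)u)(\theta):=u(\theta+2\omega)+\omega u'(\theta+2\omega).
\end{equation}
For $\omega>0$ the operator $D(\omega):H^1\to L^2$ is an isomorphism. It
multiplies $u_k$ by $D_k(\omega)=(1+ik\omega)\exp(2ik\omega)$.

\subsection{Estimates for the nonlinearity}

We have
\begin{equation}\label{eq:pf}
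f(z)=-\frac13\sum_{\zeta^6=-1}\frac{\zeta^2}{z-\zeta}.
\end{equation}
Two poles lie at distance $1/2$ from $[0,\infty)$ and four at distance $1$.
Hence
\begin{equation}\label{eq:fm}
|f^{[m]}(x)|\le(2^{m+2}+4)/3,\qquad x\ge0.
\end{equation}
Moreover $f'(x)=(2-10s)/(1+s)^2$ with $s=x^6$. This function of $s$ decreases
to its minimum $-25/12$ at $s=7/5$ and stays negative afterwards. Thus
\begin{equation}\label{eq:slope}
|f'(x)+3/4|\le1.34,\qquad x\ge0.708.
\end{equation}

\subsection{The polynomial and its residual}

Let $\hat\omega=1.145818$ and $D=D(\hat\omega)$, and let $\hat u$ be the
trigonometric polynomial in Table~\ref{tab:coef}. It was found by a Newton
correction of the approximation printed in \cite{SZ}; its origin plays no role
in the proof. Summing over $1\le k\le12$, we get
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum|\hat u_k|<0.2693,\qquad \sum k|\hat u_k|<0.32,\qquad
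\sum k^2|\hat u_k|<0.45,\\
\sum k^3|\hat u_k|<0.85,\qquad
\sum\tfrac12(2.5^k-0.4^k)|\hat u_k|<0.457.
\end{gathered}
\end{equation}
In particular $\hat u>0.708$. We put
\[
r=f(\hat u)-D\hat u,\qquad a=f'(\hat u).
\]
Table~\ref{tab:val} lists these functions at the points $\theta_j=j\pi/20$.
The tables were obtained by direct decimal arithmetic, without interval
software.

\begin{table}[ht]
\centering\small
\caption{Fourier coefficients, in units of $10^{-8}$. Those of $\hat u$ are
exact, those of $D\hat u$ are rounded.}\label{tab:coef}
\begin{tabular}{|r|rr|rr|}
\hline
$k$&$c_k(\hat u)$&$s_k(\hat u)$&$c_k(D\hat u)$&$s_k(D\hat u)$\\\hline
0&97736501&&97736501&\\
1&$-310000$&23981092&351401&$-36472321$\\
2&1652418&$-433795$&4100640&1196268\\
3&1022646&$-107485$&$-1478639$&$-3371175$\\
4&$-71333$&145642&$-455731$&$-609161$\\
5&$-31816$&$-15302$&$-202747$&$-32406$\\
6&3748&$-4456$&$-38140$&13478\\
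7&1052&2617&$-18922$&12715\\
8&$-348$&169&$-614$&3514\\
9&$-5$&$-108$&172&1107\\
10&32&10&197&332\\
11&$-3$&6&76&38\\
12&$-1$&$-1$&19&1\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Values at $\theta_j=j\pi/20$. The errors are below $7\cdot10^{-8}$ for
$\hat u$ and $D\hat u$, below $2.7$ for $10^7r$, and below $0.001$ for
$a$.}\label{tab:val}
\begin{tabular}{|r|ccrr||r|ccrr|}
\hline
$j$&$\hat u$&$D\hat u$&$10^7r$&$a$&$j$&$\hat u$&$D\hat u$&$10^7r$&$a$\\\hline
0&1.00002891&0.99994213&1&$-2.000$&20&0.98639143&1.02691531&$-1$&$-1.954$\\
1&1.03477615&0.92902518&$-4$&$-2.071$&21&0.94923485&1.09640128&$-2$&$-1.773$\\
2&1.06545829&0.86520186&$-4$&$-2.082$&22&0.91313737&1.15607642&1&$-1.522$\\
3&1.09187720&0.81044751&$-1$&$-2.058$&23&0.87837496&1.20384513&1&$-1.218$\\
4&1.11432988&0.76464848&$-1$&$-2.018$&24&0.84521466&1.23878412&$-3$&$-0.884$\\
5&1.13349163&0.72639934&0&$-1.972$&25&0.81407153&1.26109508&$-3$&$-0.546$\\
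6&1.15021203&0.69381381&2&$-1.924$&26&0.78560975&1.27214587&0&$-0.230$\\
7&1.16524823&0.66523123&1&$-1.877$&27&0.76075921&1.27445517&1&0.043\\
8&1.17897663&0.63978544&1&$-1.830$&28&0.74064871&1.27142112&1&0.257\\
9&1.19114914&0.61777500&2&$-1.786$&29&0.72648138&1.26673910&3&0.403\\
10&1.20079165&0.60072280&0&$-1.751$&30&0.71938077&1.26362676&2&0.474\\
11&1.20634142&0.59106568&$-1$&$-1.730$&31&0.72022554&1.26402378&$-2$&0.465\\
12&1.20604927&0.59157102&1&$-1.731$&32&0.72948927&1.26790554&$-4$&0.372\\
13&1.19852571&0.60469913&$-1$&$-1.759$&33&0.74711177&1.27286539&$-2$&0.189\\
14&1.18319583&0.63209645&$-1$&$-1.815$&34&0.77244151&1.27421551&$-2$&$-0.084$\\
15&1.16045987&0.67425518&1&$-1.892$&35&0.80427645&1.26591436&$-1$&$-0.438$\\
16&1.13152640&0.73028032&$-1$&$-1.977$&36&0.84099818&1.24241632&4&$-0.839$\\
17&1.09805110&0.79776709&$-2$&$-2.049$&37&0.88075782&1.20091671&3&$-1.240$\\
18&1.06175717&0.87290886&3&$-2.083$&38&0.92166257&1.14282206&$-3$&$-1.587$\\
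19&1.02415409&0.95094820&5&$-2.056$&39&0.96193207&1.07343066&$-1$&$-1.844$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:data}
We have $\|r\|\le1.393\cdot10^{-6}$. Up to errors of at most $0.002$,
\[
c_0(a)=-1.260,\quad c_1(a)=-0.008,\quad s_1(a)=-1.064,\quad
c_2(a)=-0.670,\quad s_2(a)=-0.041.
\]
Moreover $\|a-a^*\|\le0.1$ for $a^*=-1.26-1.064\sin\theta-0.67\cos2\theta$.
\end{lemma}
\pf
On the strip $|{\rm Im}\,\theta|\le\ln2.5$ the last sum in \eqref{eq:sums}
gives $|{\rm Im}\,\hat u|<0.457$. So the distance $d$ from $\hat u(\theta)$ to
the nearest pole of $f$ is at least $0.043$. The other five poles are at
distance at least $\max(d,1-d)$. By \eqref{eq:pf}, $|f(\hat u)|\le10$ and
$|a|\le200$ on the strip. Shifting the contour of integration, we obtain
\begin{equation}\label{eq:tail}
|f(\hat u)_k|\le20\cdot0.4^k,\qquad |a_k|\le400\cdot0.4^k.
\end{equation}
Hence the harmonics $k\ge20$ contribute, uniformly in $\theta$, less than
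$4\cdot10^{-7}$ to $r$ and less than $8\cdot10^{-6}$ to $a$.

For trigonometric polynomials of degree at most $19$ the scalar product equals
$\frac1{20}\sum_jg(\theta_j)\tilde g(\theta_j)$. The squares of the entries
$10^7r$ in Table~\ref{tab:val} add up to $193$, so the root mean square of the
numbers $r(\theta_j)$ is below $(2.3+2.7)\cdot10^{-7}$. Splitting $r$ into the
harmonics $k\le19$ and $k\ge20$, we get
\[
\|r\|^2\le2\left((5+4)^2+4^2\right)10^{-14}<(1.393\cdot10^{-6})^2.
\]
The same sums for the column $a$ give $-1.2604$, $-0.0078$, $-1.0642$,
$-0.6704$, $-0.0411$ for the five coefficients and $0.0980$ for the norm of
$a-a^*$. The errors of the table and the harmonics $k\ge20$ change each of
these by less than $0.0015$.
\qed

\section{The linearized equation}\label{sec:linear}

Let $v=\partial_\omega D(\hat\omega)\hat u$. We have
$D_k'(\omega)=ik(3+2ik\omega)\exp(2ik\omega)$ and
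$|D_k''(\omega)|=k^2|8+4ik\omega|$. Table~\ref{tab:coef} gives
$Pv=-0.189\sin\theta-0.885\cos\theta$ to three decimals, $\|Qv\|\le0.31$ and
$\|v\|\le1$. By \eqref{eq:sums},
\begin{equation}\label{eq:taylor}
\|D(\hat\omega+\nu)\hat u-D\hat u-\nu v\|\le5\nu^2,\qquad|\nu|\le10^{-5}.
\end{equation}
We fix the phase by working in $X=\{w\in H^1: c_1(w)=0\}$, and we define
\[
L:X\times\R\to L^2,\qquad L(w,\nu)=Dw-aw+\nu v.
\]

\begin{lemma}\label{lem:linear}
$L$ is an isomorphism. If $L(w,\nu)=g$, then
\[
|\nu|\le4.5\|g\|,\qquad\|w\|\le5.4\|g\|,\qquad\|Dw\|\le17\|g\|.
\]
\end{lemma}
\pf
We first bound the coupling between the ranges of $P$ and $Q$. For
$\phi=\alpha_0/\sqrt2+\alpha_1\sin\theta+\alpha_2\cos\theta$ we have
\[
Q(a^*\phi)=\left(0.532\alpha_1-\tfrac{0.67}{\sqrt2}\alpha_0\right)\cos2\theta
-0.335\alpha_1\sin3\theta-\alpha_2(0.532\sin2\theta+0.335\cos3\theta),
\]
which has norm at most $0.76\|\phi\|$. Since
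$\sup|\phi|\le\sqrt{3/2}\,\|\phi\|$, Lemma~\ref{lem:data} gives
$\|QaP\|\le0.89$. Passing to the adjoint, $\|PaQ\|\le0.89$.

Write $Pw=\xi_0/\sqrt2+\xi_1\sin\theta$ and $\xi=(\xi_0,\xi_1,\nu)$. In the
basis $1/\sqrt2$, $\sin\theta$, $\cos\theta$ the $P$-part of the equation reads
$B\xi=Pg+PaQw$. With $c_k=c_k(a)$, $s_k=s_k(a)$ and
$D_1\approx-1.5208-0.0050i$,
\[
B=\begin{pmatrix}
1-c_0&-s_1/\sqrt2&0\\
-s_1/\sqrt2&{\rm Re}\,D_1-c_0+c_2/2&s_1(v)\\
-c_1/\sqrt2&{\rm Im}\,D_1-s_2/2&c_1(v)
\end{pmatrix}.
\]
Its entries differ by at most $0.004$ from those of
\[
B_0=\begin{pmatrix}
2.260&0.752&0\\0.752&-0.596&-0.189\\0.006&0.015&-0.885
\end{pmatrix}.
\]
Gaussian elimination on $B_0^TB_0-0.54I$ gives the positive pivots
$5.13\ldots$, $0.075\ldots$, $0.033\ldots$. Hence
$|B\xi|\ge(\sqrt{0.54}-0.012)|\xi|\ge0.72|\xi|$, and
\begin{equation}\label{eq:low}
0.72|\xi|\le\|Pg\|+0.89\|Qw\|.
\end{equation}

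The $Q$-part of the equation is
\[
(D+\tfrac34)Qw-Q(a+\tfrac34)Qw=Qg+QaPw-\nu Qv.
\]
Here $D_2\approx2.1438-1.2867i$, $D_3\approx-1.0874+3.4108i$ and $|D_k|>4.5$
for $k\ge4$. So $|D_k+\frac34|\ge3.16$ for all $k\ge2$. By \eqref{eq:slope} and
$0.89^2+0.31^2<0.95^2$,
\begin{equation}\label{eq:high}
1.82\|Qw\|\le\|Qg\|+0.95|\xi|.
\end{equation}
Inserting \eqref{eq:high} in \eqref{eq:low}, we get
$0.255|\xi|\le\|Pg\|+0.49\|Qg\|\le1.12\|g\|$. Therefore $|\xi|\le4.5\|g\|$,
$\|Qw\|\le2.9\|g\|$ and $\|w\|\le5.4\|g\|$. The last estimate follows from
$Dw=g+aw-\nu v$ and $|a|\le2.09$.

In particular $L$ is injective. The map $(w,\nu)\mapsto Dw$ has one-dimensional
kernel and cokernel, and $L$ is a compact perturbation of it. So $L$ is
Fredholm of index $0$, hence onto.
\qed

\section{The existence of periodic orbits}\label{sec:results}

\subsection{Case $n=6$}

\begin{theorem}\label{thm:six}
For $n=6$, Equation~\eqref{eq:mg} has a smooth positive $T$-periodic solution
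$x$ with $T\in[10.9671,10.9673]$ and minimal period $T/2$. Let $\omega=4\pi/T$
and
\begin{align*}
\hat x(t)=0.9773&-0.0031\cos\omega t+0.2398\sin\omega t
+0.0165\cos2\omega t-0.0043\sin2\omega t\\
&+0.0102\cos3\omega t-0.0011\sin3\omega t
-0.0007\cos4\omega t+0.0014\sin4\omega t.
\end{align*}
Then, for $k=0,1,2,3,4$ respectively,
\[
\|x-\hat x\|_{C^k}\le0.001,\quad0.005,\quad0.016,\quad0.042,\quad0.104.
\]
\end{theorem}
The interval and the polynomial $\hat x$ are those of \cite{SZ}, where the five
bounds are $0.02$, $0.05$, $0.08$, $0.13$, $0.18$.

\medskip
\pf
\textbf{Step 1: existence.}
Let $\eps=1.4\cdot10^{-6}$. For $g\in L^2$ with $\|g\|\le\eps$ put
\[
(w,\nu)=L^{-1}g,\qquad\omega=\hat\omega+\nu,\qquad
\tilde w=D(\omega)^{-1}Dw,\qquad u=\hat u+\tilde w.
\]
Then $D(\omega)u-f(u)=g-r-N(g)$, where
\[
N(g)=\big[f(\hat u+\tilde w)-f(\hat u)-a\tilde w\big]+a(\tilde w-w)
-\big[D(\omega)\hat u-D\hat u-\nu v\big].
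\]
So a fixed point of $g\mapsto r+N(g)$ gives a solution of \eqref{eq:u}.

By Lemma~\ref{lem:linear}, $|\nu|\le4.5\eps=6.3\cdot10^{-6}$. The multipliers
$U_k=D_k(\hat\omega)/D_k(\omega)$, which turn $w$ into $\tilde w$, satisfy
$|U_k|\le1+|\nu|$ and $|U_k-1|\le3k|\nu|\le3|\nu||D_k|$. Also
$\frac12+\sum_{k\ge1}|D_k|^{-2}\le\frac12+\pi^2/(6\hat\omega^2)<1.33^2$.
Lemma~\ref{lem:linear} and the Cauchy-Schwarz inequality now give
\[
\|\tilde w\|\le5.5\eps,\qquad\sup|\tilde w|\le23\eps,\qquad
\|\tilde w-w\|\le230\eps^2.
\]
By \eqref{eq:fm} and \eqref{eq:taylor},
\[
\|N(g)\|\le\left(\tfrac{20}3\cdot23\cdot5.5+2.09\cdot230+5\cdot4.5^2\right)
\eps^2<3\cdot10^{-9}.
\]
Together with Lemma~\ref{lem:data} this shows that $r+N$ maps the ball
$\|g\|\le\eps$ into itself.

The space $H^1$ embeds compactly in the space $A$ of absolutely convergent
Fourier series, and $N$ depends continuously on
$(w,\nu)\in A\times[-10^{-5},10^{-5}]$. Hence Theorem~\ref{thm:schauder}
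provides a fixed point. The corresponding solution $x(t)=u(\omega t)$ is
positive, and it is smooth by \eqref{eq:mg}. Its minimal period is
$2\pi/\omega$, because $u_1\ne0$. Finally $1.1458117\le\omega\le1.1458243$,
which gives $4\pi/\omega\in[10.9671,10.9673]$.

\medskip\noindent
\textbf{Step 2: derivatives.}
Let $y(t)=\hat u(\omega t)$, $d=x-y$ and $\delta_m=\sup|d^{[m]}|$. We know that
$\delta_0\le23\eps<4\cdot10^{-5}$. With $\rho=f(\hat u)-D(\omega)\hat u$,
\begin{equation}\label{eq:d}
\dot d(t+2)=-d(t+2)+d(t)\int_0^1f'\big(y(t)+\lambda d(t)\big)\,d\lambda
+\rho(\omega t).
\end{equation}
By \eqref{eq:taylor}, $\|\rho\|\le8\cdot10^{-6}$. We use the Cauchy-Schwarz
inequality for the harmonics $k\le19$ of $\rho$, and \eqref{eq:tail} for the
others. For $m\le3$ this bounds the $m$-th derivative of $\rho(\omega t)$ by
\[
(20\omega)^m\left(\sqrt{20}\cdot8\cdot10^{-6}+5\cdot10^{-7}\right)
\le4\cdot10^{-5}\cdot23^m.
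\]

By \eqref{eq:sums}, $|y^{[i]}|\le0.4$ for $i=1,2,3$. Let $m\le3$ and suppose
that $\delta_1,\dots,\delta_m\le0.1$. By \eqref{eq:fm}, the Taylor coefficients
of $f'(y+\lambda d)$ up to order $m$ are dominated by the coefficients of the
powers of $s$ in
\[
4+\tfrac{40}3S+36S^2+\tfrac{272}3S^3,\qquad S=\tfrac12(s+s^2+s^3),
\]
hence by $(C_0,C_1,C_2,C_3)=(4,7,16,36)$. Thus \eqref{eq:d} yields
\[
(m+1)\delta_{m+1}\le\delta_m+\sum_{i=0}^mC_i\delta_{m-i}
+4\cdot10^{-5}\cdot\frac{23^m}{m!}.
\]
Taking $m=0,1,2,3$ in turn, we obtain the first row below. The second row is
the triangle inequality for the explicit polynomial $y-\hat x$.
\[
\begin{array}{l|ccccc}
m&0&1&2&3&4\\\hline
\delta_m\le&0.00004&0.00024&0.0012&0.0063&0.032\\
\sup|(y-\hat x)^{[m]}|\le&0.0007&0.0033&0.0094&0.019&0.030
\end{array}
\]
Adding the entries with $m\le k$ completes the proof.
\qed

\begin{rem}\label{rem:norm}
The $C^k$ norm is defined in \cite{SZ} without the factors $1/m!$, although the
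algorithm there works with the Taylor coefficients $g^{[m]}$. We read the
bounds of \cite{SZ} in the norm \eqref{eq:norm}, because otherwise the last one
fails for the solution above. Indeed,
$|u_5|\ge|\hat u_5|-5.5\eps>3.4\cdot10^{-4}$ and $\hat x$ has no fifth
harmonic, so
\[
\sup|(x-\hat x)^{(4)}|\ge(5\omega)^4|u_5|/\sqrt2>0.25>0.18.
\]
For $k\le2$ our estimates give the bounds of \cite{SZ} in either norm. We also
read the parameters ``$\gamma=2$, $\alpha=1$'' in the theorems of \cite{SZ} as
$\beta=2$, $\gamma=1$, the values fixed earlier in that paper.
\end{rem}

\subsection{Case $n=8$}\label{sec:eight}

\begin{theorem}\label{thm:eight}
For $n=8$, Equation~\eqref{eq:mg} has a periodic solution with
$0.503<x\le1.306$. Its minimal period consists of one interval on which $x<1$
and one on which $x>1$, both longer than the delay.
\end{theorem}

We cut off $f$ just before the negative feedback is lost, and show that the
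solution given by Theorem~\ref{thm:sop} never reaches the cut. The reason is
that the feedback is weak near a deep minimum. The next maximum is then too low
to produce the same minimum again.

\medskip
\pf
Now $f'(x)=(2-14x^8)/(1+x^8)^2$. On $[0,\infty)$ this function decreases from
$2$ to $-49/16$, attained at $x^8=9/7$, and then increases to $0$. Put
\[
b=0.497,\qquad H=0.3722,\qquad K=0.724,\qquad
h(\zeta)=f(1-\min(\zeta,b))-1.
\]
The function $h$ is concave on $[0,b]$, with $h(0)=0$, $h'(0)=3$ and $h(b)>0$.
Since $\max f=\frac74\,7^{-1/8}$ and $f(x)\le2x$, we have
\begin{equation}\label{eq:h}
h\le H,\qquad h(\zeta)\le3\zeta\ \ (\zeta\ge0),\qquad
h(\zeta)\le1-2\min(\zeta,b).
\end{equation}
Theorem~\ref{thm:sop} with $\tau=2$ gives $z$, $q$, $\bar q$ such that
\[
\dot z+z=F,\qquad F(t):=-h(z(t-2)).
\]
Let $x=1-z$. It suffices to show that $-0.306\le z<b$, for then $x$ solves
\eqref{eq:mg}.

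\medskip\noindent
\textbf{Step 1: $z\ge-0.306$, $F\le K$ and $\dot F\ge-2.5$.}
Let $z$ attain its minimum $-M$ at $\sigma+2\in(q,\bar q)$. Then
$h(z(\sigma))=M>0$, so $q-2<\sigma<q$. Integrating $\dot z+z\ge-H$ over
$[\sigma,\sigma+2]$, we get $M\le H-e^{-2}(H+z(\sigma))$. If $M\ge0.3$, then
$z(\sigma)>0.12$, because $h<0.3$ on $[0,0.12]$. So $M\le0.306$ in any case,
and $F\le1-f(1.306)\le K$.

The function $F$ is Lipschitz. Almost everywhere, $-\dot F(t+2)$ equals
$f'(x(t))\dot x(t)$ if $x(t)>0.503$, and $0$ otherwise. We have
$0.276-x\le\dot x\le1+H-x$. If $f'(x)\ge0$, the product is at most
$2\cdot0.87$. If $f'(x)<0$, it is at most $|f'(x)|(x-0.276)$. On the
consecutive intervals ending at $1.09$, $1.13$, $1.2$, $1.306$ we have
$|f'|\le49/16$, $2.9$, $2.7$, $2.1$ respectively. In each case the product is
below $2.5$.

\medskip\noindent
\textbf{Step 2: $z$ is small one delay after a large maximum.}
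Assume, for a contradiction, that $\max z=z(t_0)=b+\eta$ with $\eta\ge0$ and
$0<t_0<q$. Then $F(t_0)=b+\eta>0$, so $t_0<2$. As $F(2)=0$, Step~1 gives
$F(2-s)\le2.5s$ for $s\ge0$. Hence $t_0<1.81$ and
\[
z(2)\le e^{-0.2}(b+\eta)+\int_0^{0.2}2.5se^{-s}ds\le0.451+\eta.
\]
From $\dot z\le K-z$ and $z(0)=0$ we get $z(t)<K$ and $e^t\ge K/(K-z(t))$ for
$t\ge0$. Thus $e^{-t_0}\le0.3136$, and $e^th(z)\ge Kh(z)\dot z/(K-z)^2$ on
$[0,t_0]$. Consequently
\[
\int_0^{t_0}e^th(z(t))\,dt\ge\int_0^b\frac{Kh(\zeta)}{(K-\zeta)^2}\,d\zeta
\ge0.409.
\]
For the last inequality, note that the concave function $h$ lies above the
broken line with values $0$, $0.258$, $0.370$, $0.323$, $0.180$, $0$ at
$\zeta_i=0$, $0.1$, $0.2$, $0.3$, $0.4$, $b$. If $m_i$ are its slopes, the
integral for this line equals
$-K\sum m_i\ln\frac{K-\zeta_i}{K-\zeta_{i+1}}=0.4092\ldots$ It follows that
\begin{equation}\label{eq:small}
z(t_0+2)=e^{-t_0}\Big(z(2)-\int_0^{t_0}e^th(z(t))\,dt\Big)\le0.0132+\eta/3.
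\end{equation}

\medskip\noindent
\textbf{Step 3: $W:=\int_{q-2}^qh(z(t))\,dt\le0.543+1.36\eta$.}
Let $J=[-0.45,0.4]$ and $s\in J$. The inequalities $F\le K$ and
$\dot F\ge-2.5$ give, respectively,
\[
z(t_0+s)\ge K-0.227e^{-s}\ \ (s\le0),\qquad
z(t_0+s)\ge b-2.5(e^{-s}-1+s)\ \ (s\ge0).
\]
Both bounds are positive, so $t_0+J\subset(0,q)$. By \eqref{eq:h},
\[
h(z(t_0+s))\le E(s):=
\begin{cases}
0.454e^{-s}-0.448,&s\le0,\\
0.006+5(e^{-s}-1+s),&s\ge0.
\end{cases}
\]
Let $t(s)$ be the point of $(q-2,q]$ congruent to $t_0+s$ modulo $2$. We claim
that
\begin{equation}\label{eq:claim}
h(z(t(s)))\le E(s)+0.034\cdot\mathbf 1_{[-0.1,\,0.12]}(s)+1.6\eta.
\end{equation}
This is clear if $t(s)=t_0+s$. Otherwise $t_0+s+2\le t(s)\le q$. Since $z$
decreases on $[2,q]$, \eqref{eq:h} gives $h(z(t(s)))\le3z(t_0+s+2)$.

For $s\ge0$ this is at most $3z(t_0+2)\le0.0396+\eta$. The claim follows,
because $E$ increases on $[0,0.4]$, $E(0)=0.006$ and $E(0.12)>0.04$.

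For $s=-\ell\le0$, the equation and \eqref{eq:small} give
\begin{align*}
3z(t_0+2-\ell)&\le3e^\ell z(t_0+2)+3\int_0^\ell e^{\ell-\mu}E(-\mu)\,d\mu\\
&\le E(-\ell)+\big[(1.362\ell-1.7584)e^\ell+1.792\big]+1.6\eta.
\end{align*}
The bracket is convex in $\ell$, equals $0.0336$ at $0$, and is negative at
$0.1$ and at $0.45$. This proves \eqref{eq:claim}.

The points $t(s)$ fill a subset of $(q-2,q]$ of measure $0.85$, and $h\le H$ on
the rest. Since $\int_JE<0.1073$,
\[
W\le1.15H+0.1073+0.034\cdot0.22+1.36\eta\le0.543+1.36\eta.
\]

\medskip\noindent
\textbf{Step 4: the maximum cannot recur.}
For $0\le t\le2$ let $p(t)=-z(t-2)=-z(t+\bar q-2)\ge0$. As $z(q)=0$,
\[
p(t)=\int_{q-2}^{t+\bar q-4}e^{\sigma-(t+\bar q-4)}h(z(\sigma))\,d\sigma,
\]
and the integrand is nonpositive for $\sigma\ge q$. By Fubini's theorem,
\[
\int_0^{t_0}e^{t-t_0}p(t)\,dt\le
\int_{q-2}^q\kappa(t_0+\bar q-4-\sigma)\,h(z(\sigma))\,d\sigma,\qquad
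\kappa(s):=\max(s,0)\,e^{-s}.
\]
The function $\kappa$ exceeds $0.28$ between $s\approx0.4308$ and
$s\approx1.931$, and $\int(\kappa-0.28)_+<0.085$. So the right-hand side is at
most $0.085H+0.28W$.

Next, $F=1-f(1+p)\le0.133+2.072p$. Where $f$ is convex, this follows from the
tangent line at $1.2$. On the remaining interval $1\le1+p\le(9/7)^{1/8}$ the
left-hand side is convex in $p$, and the inequality holds at both ends.
Therefore
\begin{align*}
b+\eta=\int_0^{t_0}e^{t-t_0}F(t)\,dt
&\le0.133(1-e^{-1.81})+2.072\,(0.085H+0.28W)\\
&\le0.493+0.8\eta.
\end{align*}
This contradicts $b=0.497$.
\qed

\section{Outlook}

The orbit of Theorem~\ref{thm:eight} makes one oscillation about $x=1$ in its
minimal period. The orbit found in \cite{SZ} for $n=8$ makes two unequal ones,
and we have not obtained a short proof of its existence.

The obstacle lies in \eqref{eq:high}. Along that orbit $f'$ ranges over roughly
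$[-3.1,1.9]$, and the basic frequency is halved. The slope bound therefore no
longer controls all harmonics $k\ge2$. The scheme of
Sections~\ref{sec:approx} and~\ref{sec:linear} should still apply, but we
expect it to need a matrix and tables too large to check by hand. Like
\cite{SZ}, we do not address stability.

\begin{thebibliography}{99}
\bibitem{BKV} F.~A. Bartha, T. Krisztin, A. V\'{\i}gh, Stable periodic orbits
for the Mackey-Glass equation, \emph{J. Differential Equations} 296 (2021),
15--49.
\bibitem{BGL} J.~B. van den Berg, C. Groothedde, J.-P. Lessard, A general
method for computer-assisted proofs of periodic solutions in delay differential
problems, \emph{J. Dynam. Differential Equations} 34 (2022), 853--896.
\bibitem{C} L. Cesari, Functional analysis and Galerkin's method,
\emph{Michigan Math. J.} 11 (1964), 385--414.
\bibitem{HT} K.~P. Hadeler, J. Tomiuk, Periodic solutions of
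difference-differential equations, \emph{Arch. Rational Mech. Anal.} 65 (1977),
87--95.
\bibitem{L} J.-P. Lessard, Recent advances about the uniqueness of the slowly
oscillating periodic solutions of Wright's equation, \emph{J. Differential
Equations} 248 (2010), 992--1016.
\bibitem{LR} E. Liz, G. R\"ost, On the global attractor of delay differential
equations with unimodal feedback, \emph{Discrete Contin. Dyn. Syst.} 24 (2009),
1215--1224.
\bibitem{LM} A. Loh, J.~D. Mireles James, Data-driven discovery and rigorous
certification of periodic solutions in infinite-dimensional dynamical systems,
arXiv:2611.16706.
\bibitem{MG} M.~C. Mackey, L. Glass, Oscillation and chaos in physiological
control systems, \emph{Science} 197 (1977), 287--289.
\bibitem{MN} J. Mallet-Paret, R.~D. Nussbaum, Global continuation and
asymptotic behaviour for periodic solutions of a differential-delay equation,
\emph{Ann. Mat. Pura Appl.} 145 (1986), 33--128.
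\bibitem{MB} A.~I. Mees, A.~R. Bergen, Describing functions revisited,
\emph{IEEE Trans. Automat. Control} 20 (1975), 473--478.
\bibitem{SZ} R. Szczelina, P. Zgliczy\'nski, Algorithm for rigorous integration
of delay differential equations and the computer-assisted proof of periodic
orbits in the Mackey-Glass equation, \emph{Found. Comput. Math.} 18 (2018),
1299--1332; arXiv:1607.01080 (the version referred to here).
\bibitem{SZ2} R. Szczelina, P. Zgliczy\'nski, High-order Lohner-type algorithm
for rigorous computation of Poincar\'e maps in systems of delay differential
equations with several delays, arXiv:2206.13873.
\bibitem{TW} L.~N. Trefethen, J.~A.~C. Weideman, The exponentially convergent
trapezoidal rule, \emph{SIAM Rev.} 56 (2014), 385--458.
\bibitem{U} M. Urabe, Galerkin's procedure for nonlinear periodic systems,
\emph{Arch. Rational Mech. Anal.} 20 (1965), 120--152.
\bibitem{Z} M. Zalewski, Computer-assisted proof of a periodic solution in a
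nonlinear feedback DDE, arXiv:math/0701265.
\end{thebibliography}

\end{document}
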